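\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\setenumerate{label=\textup{(\alph*)},itemsep=3pt,leftmargin=0.35in}

\newcommand{\LA}{\mathcal{A}}
\newcommand{\LB}{\mathcal{B}}
\newcommand{\LF}{\mathcal{F}}
\newcommand{\LG}{\mathcal{G}}
\newcommand{\LH}{\mathcal{H}}
\newcommand{\LI}{\mathcal{I}}
\newcommand{\LJ}{\mathcal{J}}
\newcommand{\LK}{\mathcal{K}}
\newcommand{\LN}{\mathcal{N}}
\newcommand{\LP}{\mathcal{P}}
\newcommand{\LY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\nonM}{\mathrm{non}(\mathcal{M})}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\MA}{\mathsf{MA}}
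\newcommand{\eps}{\varepsilon}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\cf}{\mathrm{cf}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\title{Madness in the Calkin algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fa^*$ be the least size of an infinite maximal orthogonal family of projections in the Calkin algebra. We prove that $\fa<\fa^*$ is consistent with $\ZFC$, answering a question of Farah and Wofsey. In fact, for any regular uncountable $\kappa$, one can have $\fa=\kappa$ and $\fa^*=\kappa^+$. We also show that nontrivial maximal antichains of projections in the Calkin algebra have size at least $\nonM$, answering a question of Bice. Both proofs use a Hilbert space form of a device from Smythe's work on mad families of subspaces: adding together vectors which lie far apart.
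\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Infinite sets $x,y\subseteq\omega$ are called \emph{almost disjoint} when $x\cap y$ is finite. By a \emph{mad family} we mean an infinite, maximal collection of pairwise almost disjoint infinite sets. The least size of a mad family is denoted by $\fa$. It satisfies $\aleph_1\leq\fp\leq\fb\leq\fa\leq\fc$; we refer to \cite{Blass} for these and other cardinal invariants.

Mad families are the infinite maximal antichains of $\LP(\omega)/\mathrm{fin}$. The noncommutative counterpart of this Boolean algebra is the \emph{Calkin algebra}, the quotient of the bounded operators on $H=\ell^2(\omega)$ by the compact operators. We write $\pi$ for the quotient map. Almost disjointness has two analogues in this setting.

\begin{defn}
Infinite-rank projections $P$ and $Q$ on $H$ are \emph{almost orthogonal} if $\pi(PQ)=0$, and \emph{almost disjoint} if $\|\pi(PQ)\|<1$. An \emph{almost orthogonal family} is a set of pairwise almost orthogonal infinite-rank projections. \emph{Almost disjoint families of projections} are defined in the same way.
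\end{defn}

Families of the first kind represent the orthogonal families of nonzero projections in the Calkin algebra, and those of the second kind represent the antichains (see \cite{Bice}). The corresponding cardinal invariants are
\begin{align*}
\fa^*&=\min\{|\LA|:\LA\text{ is an infinite maximal almost orthogonal family}\},\\
\fa^\top&=\min\{|\LA|:\LA\text{ is a maximal almost disjoint family}\\
&\hspace{2.2in}\text{of at least two projections}\}.
\end{align*}
In \cite{Bice}, these are written $\fa(\bot^*)$ and $\fa(\top^*)$.

Wofsey \cite{Wofsey} proved that Martin's Axiom implies $\fa^*=\fc$, and that $\fa^*<\fc$ is consistent. The \emph{diagonal embedding}, which sends $x\subseteq\omega$ to the projection onto $\ell^2(x)$, turns each mad family into an almost orthogonal family, and so one might expect that $\fa^*\leq\fa$. Wofsey showed that certain generic mad families stay maximal under this embedding, while some other mad families do not. He asked whether cardinal invariants of the Calkin algebra must agree with their classical counterparts, and the comparison of $\fa$ with $\fa^*$ is posed as a problem by Farah and Wofsey in \cite{FW}. As for $\fa^\top$, Bice \cite{Bice} proved that it is $\aleph_1$ in the Sacks model, and left open whether it can ever be larger. We thus have two questions:
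\begin{enumerate}[label=\textup{\arabic*.}]
\item Is $\fa^*=\fa$, or at least $\fa^*\leq\fa$, a theorem of $\ZFC$?
\item Is $\fa^\top=\aleph_1$ a theorem of $\ZFC$?
\end{enumerate}

We answer both negatively. Our main result is that, for any regular uncountable $\kappa$, every model of $\GCH$ has a ccc extension in which
\[
\fa=\kappa<\fa^*=\fc=\kappa^+.
\]
We do not address the reverse inequality here.

The starting point is Smythe's study \cite{Smythe} of mad families of block subspaces of a countable vector space. Lemmas 2.3 and 2.4 of that paper show that a vector whose support is far enough out does not interfere with the vectors chosen before it, and that a sum of such vectors, drawn from different members of a family, escapes each of those members. Combining the first of these with work of Brendle and Garc\'ia \'Avila \cite{BGA}, Smythe shows that $\nonM$, the least size of a nonmeager set of reals, is a lower bound for his invariant, which can therefore exceed $\fa$.

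In Hilbert space, sums of two vectors are enough to settle question 2 in the same manner. Question 1 is harder. An average of $N$ vectors from different members of a family still has about $1/N$ of its mass in each of them, so $N$ must grow. Moreover, we have to destroy every small maximal almost orthogonal family while one mad family $\LB$ on $\omega$ survives. We will prove a dichotomy for any infinite almost orthogonal family $\LA$. Either $\LA$ is so unrelated to $\LB$ that a filter which destroys $\LA$ and spares $\LB$ can be built by recursion, or else $\LA$ contains a trace of $\LB$. In the second case, $\LA$ is destroyed by averaging vectors attached to different members of $\LB$.

The forcing side of the argument has several precedents. Shelah \cite{Shelah} first showed how to destroy a mad family without adding a dominating real. Brendle \cite{Brendle} did this with Mathias forcing for an ultrafilter assembled from $F_\sigma$ filters, and obtained $\fb=\kappa<\fa=\kappa^+$; see also Canjar \cite{Canjar}, and Guzm\'an and Kalajdzievski \cite{GK}. From \cite{Brendle} and \cite{GK} we take the method of adjoining compact families to a filter, and the division into cases according to whether an $F_\sigma$ filter already does the job. The property of $\LB$ that we preserve strengthens that of being contained in no $F_\sigma$ ideal, studied by Laflamme \cite{Laflamme}. A result in a similar spirit is due to Brendle, Guzm\'an, Hru\v{s}\'ak and Raghavan \cite{BGHR}: consistently, $\nonM=\aleph_1$ and no mad family of size $\aleph_1$ has the Shelah--Stepr\=ans property.

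The plan of the paper is this. In \S\ref{sec:zfc}, working in $\ZFC$, we prove that $\nonM\leq\fa^\top$ (Theorem \ref{thm:nonM}), give a criterion for an almost orthogonal family to be nonmaximal (Proposition \ref{prop:deficient}), and establish the averaging lemma (Lemma \ref{lem:average}). In \S\ref{sec:mad}, we construct $\LB$ (Theorem \ref{thm:B}) and describe forcing notions which preserve it. In \S\ref{sec:cons}, we prove the dichotomy (Lemma \ref{lem:key}) and the consistency of $\fa<\fa^*$ (Theorem \ref{thm:main}). Some remarks and questions are collected in \S\ref{sec:fin}.

\section{Projections: $\ZFC$ results}\label{sec:zfc}

Let $(e_n)$ be the standard basis of $H$, and let $D$ be the countable set of finitely supported unit vectors whose coordinates are algebraic numbers. For $v,w\in D$, write $v<w$ if the support of $v$ lies entirely below that of $w$. For $M\in\omega$, let $D/M$ be the set of $v\in D$ supported above $M$. If $a$ is a finite set of projections, put
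\[
\mu_a(v)=\sum_{P\in a}\|Pv\|^2=\sum_{P\in a}\langle Pv,v\rangle.
\]
We abbreviate $\{v\in D:\mu_a(v)<\eps\}$ by $\{\mu_a<\eps\}$, and likewise for other inequalities. We will often use the fact that
\begin{equation}\label{eq:ess}
\limsup_n\|Tv_n\|\leq\|\pi(T)\|
\end{equation}
whenever $T$ is bounded and $(v_n)$ is a weakly null sequence of unit vectors.

The first lemma takes the place of Lemma 2.3 in \cite{Smythe}.

\begin{lemma}\label{lem:extend}
Let $\LA$ be an infinite almost orthogonal family, $a\subseteq\LA$ finite, and $\eps>0$.
\begin{enumerate}
\item For each bounded operator $T$ and $x\in H$, there is an $M$ such that $|\langle Tx,v\rangle|<\eps$ for all $v\in D/M$.
\item There is an $M$ such that $\mu_a(v)<1+\eps$ for all $v\in D/M$.
\item For each $M$, there is a $v\in D/M$ with $\mu_a(v)<\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because the tails of $Tx$ tend to $0$. Part (b) follows from (\ref{eq:ess}), since $\pi(\sum_{P\in a}P)$ is a projection. For (c), take an orthonormal sequence $(u_n)$ in the range of a member of $\LA\setminus a$. Then $\mu_a(u_n)\to0$, and the distance from $u_n$ to $D/M$ tends to $0$.
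\end{proof}

Part (a) removes cross terms for finitely many operators at a time. To treat more of them, we use the following consequence of Bartoszy\'nski's characterization of $\nonM$ (see \S2.4 of \cite{BJ}). Let $\Sigma$ be a countable set and $h:\Sigma\to\omega$. Given fewer than $\nonM$ functions $S:\Sigma\to[\omega]^{<\omega}$ satisfying $|S(t)|\leq h(t)$ for all $t$, there is a $g:\Sigma\to\omega$ such that, for each of them, $g(t)\notin S(t)$ for all but finitely many $t$. (The usual statement has $\Sigma=\omega$ and a specific bound. The general case follows by identifying $\Sigma$ with a sufficiently thin subset of $\omega$.)

\begin{lemma}\label{lem:diag}
Let $\LA$ be a set of fewer than $\nonM$ projections and $(u_n)$ an orthonormal sequence. There are $n_0<n_1<\cdots$, with $n_k\equiv k\pmod 2$, such that the compression of each $P\in\LA$ to the closed span of the $u_{n_k}$ is a compact perturbation of the diagonal operator with entries $\|Pu_{n_k}\|^2$.
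\end{lemma}

\begin{proof}
For finite $t\subseteq\omega$, let $(n(t,i))_{i\in\omega}$ enumerate in increasing order the numbers which exceed every element of $t$ and have the same parity as $|t|$. For $P\in\LA$, let
\[
S_P(t)=\Big\{i\in\omega:\sum_{m\in t}|\langle Pu_m,u_{n(t,i)}\rangle|^2>2^{-|t|}\Big\}.
\]
By Bessel's inequality, $|S_P(t)|\leq|t|2^{|t|}$. Take $g$ as above for the functions $S_P$. Define $t_0=\emptyset$, $n_k=n(t_k,g(t_k))$ and $t_{k+1}=t_k\cup\{n_k\}$. For each $P\in\LA$ and all large $k$, we have $\sum_{j<k}|\langle Pu_{n_j},u_{n_k}\rangle|^2\leq2^{-k}$. As $P$ is self-adjoint, the off-diagonal part of its compression is Hilbert--Schmidt.
\end{proof}

This already answers question 2.

\begin{thm}\label{thm:nonM}
$\nonM\leq\fa^\top$.
\end{thm}

\begin{proof}
Let $\LA$ be an almost disjoint family of fewer than $\nonM$ projections, with distinct members $P_0$ and $P_1$. Choose an orthonormal sequence $(u_n)$ whose even terms lie in the range of $P_0$ and whose odd terms lie in the range of $P_1$. Take $(n_k)$ from Lemma \ref{lem:diag}, and let $Q$ be the projection onto the closed span of the vectors
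\[
z_k=\frac{u_{n_{2k}}+u_{n_{2k+1}}}{\sqrt2}.
\]
Given $P\in\LA$, pick $i<2$ with $P\neq P_i$, so that $r=\|\pi(PP_i)\|<1$. By (\ref{eq:ess}), $\limsup_k\|Pu_{n_{2k+i}}\|\leq r$. Modulo a compact operator, $QPQ$ is diagonal with respect to $(z_k)$, with entries $\frac12(\|Pu_{n_{2k}}\|^2+\|Pu_{n_{2k+1}}\|^2)$. Hence
\[
\|\pi(PQ)\|^2=\|\pi(QPQ)\|\leq\frac{1+r^2}{2}<1,
\]
and $\LA$ is not maximal.
\end{proof}

Adding $\aleph_2$ random reals to a model of $\CH$ gives $\fa=\aleph_1$ and $\nonM=\fc=\aleph_2$ (\S11.4 of \cite{Blass}). Therefore:

\begin{cor}
The random model satisfies $\fa=\aleph_1$ and $\fa^\top=\aleph_2$.\qed
\end{cor}

We turn to almost orthogonal families. A filter on $D$ is \emph{free} if it is proper and contains every $D/M$. Power sets of countable sets carry their usual compact topology. Since unions and intersections are continuous, the filter generated by a $\sigma$-compact family is $F_\sigma$.

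\begin{defn}
Let $\LA$ be an almost orthogonal family.
\begin{enumerate}
\item A weakly null sequence $(v_n)$ of unit vectors is \emph{deficient for $\LA$} if there is a $\delta>0$ such that $\limsup_n\mu_a(v_n)\leq1-\delta$ for all finite $a\subseteq\LA$.
\item A filter $\LF$ on $D$ is \emph{deficient for $\LA$} if it is free and there is a $\delta>0$ such that $\{\mu_a\leq1-\delta\}\in\LF$ for all finite $a\subseteq\LA$.
\end{enumerate}
\end{defn}

Any infinite pseudo-intersection of a deficient filter, enumerated without repetitions, is a deficient sequence. The next result shows that a fixed loss of mass, however small, rules out maximality for small families.

\begin{prop}\label{prop:deficient}
If $\LA$ is an almost orthogonal family with $|\LA|<\nonM$, and some sequence is deficient for $\LA$, then $\LA$ is not maximal.
\end{prop}

\begin{proof}
Let $(v_n)$ be deficient, with constant $\delta$. We choose $\subseteq^*$-decreasing infinite sets $x_\xi\subseteq\omega$ and distinct $P_\xi\in\LA$, starting with $x_0=\omega$ and taking pseudo-intersections at countable limits. Given $x_\xi$, choose, if possible, a new $P_\xi\in\LA$ and an infinite $x_{\xi+1}\subseteq x_\xi$ along which $\|P_\xi v_n\|^2$ converges to some $c_\xi>0$. Every finite sum of the $c_\xi$ is at most $1-\delta$, so the process stops at a countable stage.

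Pass to the subsequence indexed by the last $x_\xi$, and relabel the chosen projections as $(P_i)_{i\in\omega}$, padding with zeros if necessary. Now $\|P_iv_n\|^2\to c_i$ for each $i$, where $\sum_ic_i\leq1-\delta$, and $\|Pv_n\|\to0$ for every other $P\in\LA$.

Consider the Banach space of weakly null sequences in $H$ modulo norm null ones, with norm $\limsup_n\|\cdot\|$. Bounded operators on $H$ act continuously on it, term by term. Let $w_j$ be the class of the sequence $(v_n-\sum_{i<j}P_iv_n)_n$. Since $P_iP_{i'}$ is compact for $i\neq i'$, we have
\[
\|w_j\|^2=1-\sum_{i<j}c_i\geq\delta\quad\text{and}\quad\|w_j-w_k\|^2=\sum_{j\leq i<k}c_i\quad(j<k).
\]
Thus $(w_j)$ converges to some $w\neq0$. Each $P\in\LA$ satisfies $Pw_j=0$ for all large $j$: this holds for $j>i$ if $P=P_i$, and for all $j$ if $P$ is not among the $P_i$. So $Pw=0$.

Take a sequence representing $w$, pass to a subsequence bounded away from $0$, and normalize. The result is weakly null, so a further subsequence differs by a norm null sequence from some $u_0<u_1<\cdots$ in $D$. The $u_n$ are orthonormal and $\|Pu_n\|\to0$ for all $P\in\LA$. Let $Q$ be the projection onto the closed span of the subsequence given by Lemma \ref{lem:diag}. For each $P\in\LA$, the operator $QPQ$ is compact, and hence so is $PQ$.
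\end{proof}

The following is our version of the summing argument in Lemma 2.4 of \cite{Smythe}. It also generalizes Wofsey's use of normalized characteristic functions in \S2 of \cite{Wofsey}. By \emph{density} we always mean asymptotic density in $\omega$.

\begin{lemma}\label{lem:average}
Let $\LA$ be an infinite almost orthogonal family and $0<\delta<1$. For each $n$, let $\LK_n\subseteq\LP(D)$ be a nonempty compact set which is contained in some free filter. Suppose that for every finite $a\subseteq\LA$, the set
\[
\{n:\{\mu_a\leq1-\delta\}\notin\LK_n\}
\]
has density zero. Then some $F_\sigma$ filter is deficient for $\LA$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the compact space of pairs $(\vec X,T)$, where $\vec X=(X_n)\in\prod_n\LK_n$ and $T$ is an operator of norm at most $1$, with the weak operator topology in the second coordinate. For $M\in\omega$ and $(\vec X,T)\in\Omega$, let $Z_M(\vec X,T)$ consist of all vectors
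\begin{equation}\label{eq:avg}
w=\frac{v_0+\cdots+v_{N-1}}{\sqrt N}
\end{equation}
such that $N>M$, the vectors $v_0<\cdots<v_{N-1}$ lie in $D/M$, and
\[
v_n\in X_n\quad(n<N),\qquad|\langle Tv_m,v_n\rangle|<N^{-2}\quad(m<n<N).
\]
Note that $Z_M(\vec X,T)\subseteq D/M$.

Any finitely many of these sets have a common point. Indeed, fix a large $N$ and choose $v_0,\ldots,v_{N-1}$ in turn. By Lemma \ref{lem:extend}(a), it is enough to take $v_n$ sufficiently far out in an intersection of finitely many members of $\LK_n$, and such an intersection meets every $D/M'$. So the sets $Z_M(\vec X,T)$ generate a free filter $\LF$.

For fixed $w$ and $M$, the set of $(\vec X,T)$ with $w\in Z_M(\vec X,T)$ is open in $\Omega$. Therefore $\{(Z,\vec X,T):Z_M(\vec X,T)\subseteq Z\}$ is closed in $\LP(D)\times\Omega$, and its projection to $\LP(D)$ is compact. These projections, for $M\in\omega$, generate $\LF$, so $\LF$ is $F_\sigma$.

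Finally, let $a\subseteq\LA$ be finite and nonempty, and let $z\subseteq\omega$ be the density zero set in the hypothesis. Put $T=|a|^{-1}\sum_{P\in a}P$, and choose $\vec X$ with $X_n=\{\mu_a\leq1-\delta\}$ for $n\notin z$. If $w\in Z_M(\vec X,T)$ is as in (\ref{eq:avg}), then
\[
\mu_a(w)=\frac{|a|}{N}\sum_{m,n<N}\langle Tv_m,v_n\rangle\leq\frac1N\sum_{n<N}\mu_a(v_n)+\frac{|a|}{N}\leq1-\delta+|a|\,\frac{|z\cap N|+1}{N}.
\]
For $M$ large enough, this is at most $1-\delta/2$ for all $N>M$. Thus $\{\mu_a\leq1-\delta/2\}\in\LF$.
\end{proof}

\section{Mad families: Construction and preservation}\label{sec:mad}

From now on, $\kappa$ is a regular uncountable cardinal, and ``club'' and ``stationary'' refer to subsets of $\kappa$. Let $\LB=(B_\alpha)_{\alpha<\kappa}$ be a sequence of pairwise almost disjoint infinite subsets of $\omega$, and $\LI(\LB)$ the ideal generated by its terms and the finite sets. For $B\subseteq\omega$ and $l\geq1$, $B^l$ denotes the Cartesian power. For $S\subseteq\kappa$, let
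\[
\LY_l(S)=\{y\subseteq\omega^l:y\text{ is finite and }y\subseteq B_\alpha^l\text{ for some }\alpha\in S\}.
\]

\begin{defn}\label{def:B}
\leavevmode
\begin{enumerate}
\item A set $S\subseteq\kappa$ \emph{covers} if for every $l\geq1$, there are $p\in\omega$ and $C\in\LI(\LB)$ such that each finite subset of $(\omega\setminus C)^l$ is a union of $p$ members of $\LY_l(S)$. We call $\LB$ \emph{covering} if every stationary set covers.
\item $\LB$ is \emph{sparse} if for every club $\Gamma$, there are pairwise disjoint sets $U_n=B_{\gamma_n}\setminus f(n)$, with $\gamma_n\in\Gamma$ and $f\in\omega^\omega$, such that $\{n:U_n\cap C\neq\emptyset\}$ has density zero for every $C\in\LI(\LB)$.
\end{enumerate}
\end{defn}

Covering will keep $\LB$ maximal, and sparseness will supply the density zero sets required by Lemma \ref{lem:average}. Sparseness persists in every ccc extension, because each club there contains a club from the ground model.

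\begin{lemma}\label{lem:cover}
Suppose that $\LB$ is covering.
\begin{enumerate}
\item $\LB$ is a mad family.
\item Let $S$ be stationary, $l\geq1$, and $(x_\alpha)_{\alpha\in S}$ a family of points in a compact metrizable space. There are $C\in\LI(\LB)$ and finitely many points $(z_i,A_i)$ in the closure of $\{(x_\alpha,B_\alpha):\alpha\in S\}$ such that $(\omega\setminus C)^l\subseteq\bigcup_iA_i^l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $X\subseteq\omega$ has finite intersection with every $B_\alpha$. For some $n$, the set $\{\alpha:X\cap B_\alpha\subseteq n\}$ is stationary. As this set covers, $X\setminus n$ is contained in a member of $\LI(\LB)$. Hence $X$ is finite.

(b) Take $p$ and $C$ as in Definition \ref{def:B}(a). For each $n$, choose $\alpha(n,i)\in S$, for $i<p$, such that $(n\setminus C)^l\subseteq\bigcup_{i<p}B_{\alpha(n,i)}^l$. Along some subsequence, $(x_{\alpha(n,i)},B_{\alpha(n,i)})$ converges for every $i<p$. The limits are as required.
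\end{proof}

\begin{thm}\label{thm:B}
\textup{($\MA(\sigma\text{-centered})$, $\fc=\kappa$)} There is a sequence $\LB$ which is both covering and sparse.
\end{thm}

\begin{proof}
A \emph{submeasure} on $\omega^l$ is a monotone, subadditive function $\psi$ from the finite subsets of $\omega^l$ to $\omega$, with $\psi(\emptyset)=0$. We extend it to infinite sets by taking suprema. List all submeasures, for all $l\geq 1$, as $(\psi_\eta)_{\eta<\kappa}$, with $\psi_0$ the counting measure on $\omega$. Also fix a list, of length $\kappa$, in which each increasing $\omega$-sequence from $\kappa$ occurs cofinally often.

A \emph{template} is a sequence $U=(U_n)$ of pairwise disjoint subsets of $\omega$. Put $U[X]=\{n:U_n\cap X\neq\emptyset\}$. For $z\subseteq\omega$, let $d(z)=\sup_{N\geq1}|z\cap N|/N$. We choose the sets $B_\alpha$ by recursion, together with at most one template at each stage, so that $U[B_\alpha]$ has density zero for all chosen $U$ and $B_\alpha$.

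Let $(B_n)_{n<\omega}$ partition $\omega$ into infinite sets. At stage $\alpha\geq\omega$, let $\LI_\alpha$ be the ideal generated by the finite sets and the $B_\beta$ for $\beta<\alpha$. If the $\alpha$th sequence $(\gamma_n)$ on our list lies below $\alpha$, we choose a new template. Using $\fb=\kappa$, find $f\in\omega^\omega$ such that the sets $U_n=B_{\gamma_n}\setminus f(n)$ are pairwise disjoint and each $B_\beta$, for $\beta<\alpha$, meets only finitely many of them. The new template is $(U_n)$.

To obtain $B_\alpha$, consider the poset of triples $(y,C,\tau)$, where $y\subseteq\omega$ is finite, $C\in\LI_\alpha$, and $\tau$ is a finite set of triples $(U,n,\eps)$ such that $U$ is a template chosen so far, $n\in\omega$, $\eps$ is a positive rational, and
\[
d(U[y\setminus n])<\eps.
\]
Put $(y',C',\tau')\leq(y,C,\tau)$ if $y'\supseteq y$, $C'\supseteq C$, $\tau'\supseteq\tau$, and $(y'\setminus y)\cap C=\emptyset$. Finitely many conditions with the same $y$ have a common extension, so the poset is $\sigma$-centered. For $\beta<\alpha$, the conditions with $B_\beta\subseteq C$ are dense. For each $U$ and $\eps$, so are the conditions with $(U,n,\eps)\in\tau$ for some $n$, since we may take $n$ above $y$.

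Suppose that $\psi$ is a submeasure on $\omega^l$ such that
\begin{equation}\label{eq:unbdd}
\psi((\omega\setminus C)^l)=\infty\quad\text{for all }C\in\LI_\alpha.
\end{equation}
We check that, for each $k$, the conditions with $\psi(y^l)>k$ are dense. Given $(y,C,\tau)$, choose $L\geq 1$ so large that $d(U[y\setminus n])+l/L<\eps$ for all $(U,n,\eps)\in\tau$. Let $C'\in\LI_\alpha$ contain $C$ and the sets $U_0,\ldots,U_{L-1}$, for every $U$ occurring in $\tau$. Color each $m\in\omega\setminus C'$ by recording, for each such $U$, the residue modulo $L$ of the index $j$ with $m\in U_j$, or the fact that there is no such index. There are finitely many colors, so some product of $l$ color classes has infinite submeasure. Take a finite subset of this product with submeasure greater than $k$, and let $y'$ be the set of all coordinates of its points. For $U$ occurring in $\tau$, the set $U[y']$ has no elements below $L$ and meets at most $l$ residue classes modulo $L$. So $d(U[y'])\leq l/L$, and $(y\cup y',C,\tau)$ is the required extension.

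Take a filter meeting all of these dense sets, where $\psi$ ranges over those $\psi_\eta$, $\eta<\alpha$, which satisfy (\ref{eq:unbdd}). Let $B_\alpha$ be the union of its first coordinates. Then $\psi_\eta(B_\alpha^l)=\infty$ for each such $\eta$ and the corresponding $l$; taking $\eta=0$ shows that $B_\alpha$ is infinite. It is almost disjoint from each earlier $B_\beta$. For each $U$ and $\eps$ there is an $n$ with $d(U[B_\alpha\setminus n])\leq\eps$, so $U[B_\alpha]$ has density zero. This completes the recursion, and the templates witness that $\LB$ is sparse.

Let $S$ be stationary and $l\geq1$. For finite $y\subseteq\omega^l$, let $\psi(y)$ be the least number of sets, each a singleton or a member of $\LY_l(S)$, needed to cover $y$. This is a submeasure, say $\psi_\eta$, and $\psi(B_\alpha^l)\leq1$ for $\alpha\in S$. So (\ref{eq:unbdd}) fails at any infinite $\alpha\in S$ above $\eta$, and there is a $C\in\LI(\LB)$ with $p=\psi((\omega\setminus C)^l)<\infty$. At most $p$ points of $(\omega\setminus C)^l$ lie outside $\bigcup_{\alpha\in S}B_\alpha^l$. After their coordinates are added to $C$, each finite subset of $(\omega\setminus C)^l$ is a union of $p$ members of $\LY_l(S)$. Thus $S$ covers.
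\end{proof}

For a free filter $\LF$ on $D$, the \emph{Mathias forcing} $\MM(\LF)$ consists of pairs $(t,F)$ with $t\subseteq D$ finite and $F\in\LF$, where $(t',F')\leq(t,F)$ if $t\subseteq t'\subseteq t\cup F$ and $F'\subseteq F$. It is $\sigma$-centered and adds an infinite pseudo-intersection of $\LF$. We now isolate a condition on $\LF$ under which $\LB$ remains covering.

\begin{defn}
An \emph{$l$-relation} is a closed set $R\subseteq\LP(D)\times\LP(\omega^l)$ which is closed under taking subsets in both coordinates. A \emph{relation} is an $l$-relation for some $l\geq1$.
\begin{enumerate}
\item A set $F\subseteq D$ \emph{$R$-covers $Y\subseteq\omega^l$ with $k$ pieces} if $Y$ is a union of at most $k$ sets $Y'$ with $(F,Y')\in R$.
\item $\Sol(R)$ is the set of $F$ which $R$-cover $(\omega\setminus C)^l$ with finitely many pieces, for some $C\in\LI(\LB)$.
\item For $\alpha<\kappa$, $R_\alpha$ is the compact set $\{F:(F,B_\alpha^l)\in R\}$.
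\item A free filter $\LF$ is \emph{good} if for every relation $R$, either $\LF\cap\Sol(R)\neq\emptyset$, or $\LF\cap R_\alpha=\emptyset$ for club many $\alpha$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:Fsigma}
If $\LB$ is covering, then every free $F_\sigma$ filter is good.
\end{lemma}

\begin{proof}
Let $\LF$ be such a filter and $R$ an $l$-relation, and suppose that $F_\alpha\in\LF\cap R_\alpha$ for stationarily many $\alpha$. We may assume that the $F_\alpha$ lie in one compact subset of $\LF$. Lemma \ref{lem:cover}(b) gives $C\in\LI(\LB)$ and finitely many pairs $(F_i',A_i)$ with $F_i'\in\LF$ and $(\omega\setminus C)^l\subseteq\bigcup_iA_i^l$. As $R$ is closed and $B\mapsto B^l$ is continuous, $(F_i',A_i^l)\in R$. Hence $\bigcap_iF_i'\in\LF\cap\Sol(R)$.
\end{proof}

\begin{lemma}\label{lem:preserve}
Suppose that $\LB$ is covering. It remains so after forcing with any of the following:
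\begin{enumerate}
\item $\MM(\LF)$, for a good filter $\LF$;
\item a ccc poset of size less than $\kappa$;
\item a finite support ccc iteration $\PP_\lambda$ of limit length, provided that $\PP_\xi$ forces $\LB$ to be covering for each $\xi<\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $q$ force that $\dot S$ is stationary, and fix $l\geq1$. The set of $\alpha$ which some extension of $q$ forces into $\dot S$ is stationary. So there is a $t_0$ such that, for stationarily many $\alpha$, some $(t_0,F_\alpha)\leq q$ forces $\alpha\in\dot S$.

Declare $(F,Y)\in R$ if there are no finite $t\subseteq F$, finite $y\subseteq Y$, and $F'\in\LF$ such that $(t_0\cup t,F')\Vdash y\notin\LY_l(\dot S)$. This is an $l$-relation. If $F,F'\in\LF$ and $t\subseteq F$ is finite, then $(t_0\cup t,F\cap F')$ extends both $(t_0,F)$ and $(t_0\cup t,F')$. It follows that, for $F\in\LF$,
\[
(F,Y)\in R\quad\text{if and only if}\quad(t_0,F)\Vdash[Y]^{<\omega}\subseteq\LY_l(\dot S).
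\]
In particular, $F_\alpha\in\LF\cap R_\alpha$ for stationarily many $\alpha$. By goodness, some $F\in\LF$ $R$-covers $(\omega\setminus C)^l$ with $p$ pieces, for some $p\in\omega$ and $C\in\LI(\LB)$. For any of our $\alpha$, the condition $(t_0,F\cap F_\alpha)\leq q$ forces that $p$ and $C$ are as in Definition \ref{def:B}(a) for $\dot S$ and $l$.

(b) Note that the property ``$S$ covers'' passes to supersets and to larger models. Let $G$ be generic, and let $S\in\V[G]$ be stationary, with name $\dot S$. Then $S$ is the union of the sets $\{\alpha:q\Vdash\alpha\in\dot S\}$ for $q\in G$. There are fewer than $\kappa$ of these, so one is stationary. It belongs to $\V$ and is stationary there, so it covers.

(c) Let $G$, $S$ and $\dot S$ be as before, and write $G_\xi=G\cap\PP_\xi$. If $\lambda$ is the supremum of an increasing sequence $(\lambda_n)_{n\in\omega}$, then $S$ is the union of the sets $\{\alpha:\exists q\in G_{\lambda_n}(q\Vdash_{\PP_\lambda}\alpha\in\dot S)\}\in\V[G_{\lambda_n}]$, and we conclude as in (b). If $\cf(\lambda)>\omega$, then $\LY_1(S)$, being a subset of $[\omega]^{<\omega}$, belongs to some $\V[G_\xi]$ with $\xi<\lambda$. So does
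\[
S'=\{\alpha:[B_\alpha]^{<\omega}\subseteq\LY_1(S)\}.
\]
As $S'\supseteq S$, it is stationary in $\V[G_\xi]$, and therefore covers. But $\LY_l(S')=\LY_l(S)$ for all $l$, so $S$ covers as well.
\end{proof}

\section{Projections: Consistency results}\label{sec:cons}

\begin{thm}\label{thm:main}
Assume $\MA(\sigma\text{-centered})$, $\fc=\kappa$, and $2^\kappa=\kappa^+$. There is a ccc extension in which
\[
\fp=\fb=\fa=\kappa\quad\text{and}\quad\fa^*=\fa^\top=\nonM=\fc=\kappa^+.
\]
\end{thm}

For $\kappa=\aleph_1$, the hypotheses follow from $\GCH$. For any larger regular $\kappa$, they hold after the usual ccc iteration for $\MA$ and $\fc=\kappa$ over a model of $\GCH$.

Most of the work lies in finding a good filter which is deficient for a given family. In the next two lemmas, we assume that $\fc=\kappa$, that $\LB$ is covering and sparse, and that $\LA$ is an infinite almost orthogonal family. Let $\LN$ be the filter with base
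\[
(D/M)\cap\{\mu_a<\eps\}\qquad(M\in\omega,\ a\subseteq\LA\text{ finite},\ \eps>0).
\]
It is free by Lemma \ref{lem:extend}(c), and every proper filter extending it is deficient for $\LA$. Call $\LG\subseteq\LP(D)$ \emph{admissible} if $\LG\cup\LN$ generates a proper filter. We write $\LG^c=\{D\setminus F:F\in\LG\}$.

\begin{lemma}\label{lem:key}
At least one of the following holds:
\begin{enumerate}
\item Some $F_\sigma$ filter is deficient for $\LA$.
\item Whenever $R$ is a relation, $\LG\subseteq\LP(D)$ is $\sigma$-compact, and $\LG\cup\Sol(R)^c$ is admissible, the family $\LG\cup R_\alpha^c$ is admissible for club many $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (b) fails for $\LG$ and an $l$-relation $R$, and let $S$ be a stationary set of $\alpha$ for which $\LG\cup R_\alpha^c$ is not admissible. We will verify the hypothesis of Lemma \ref{lem:average}.

Let $\LH$ be the filter generated by $\LG$ and the sets $D/M$. For each $\alpha\in S$, there are $X_\alpha\in\LH$, a finite $a_\alpha\subseteq\LA$, a rational $\eps\in(0,1)$, and $F_\alpha^0,\ldots,F_\alpha^{m-1}\in R_\alpha$ such that
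\[
X_\alpha\cap\{\mu_{a_\alpha}<4\eps\}\subseteq\bigcup_{j<m}F_\alpha^j.
\]
Shrinking $S$, we may assume that $\eps$ and $m$ do not depend on $\alpha$.

We may also assume that the $a_\alpha$ form a $\Delta$-system. To see this, identify $\LA$ with a subset of $\kappa$. By Fodor's lemma and the $\kappa$-completeness of the club filter, $a_\alpha\cap\alpha$ has a constant value $r$ on a stationary subset of $S$. Intersect that subset with the club of $\alpha$ such that $a_\beta\subseteq\alpha$ for all $\beta\in S\cap\alpha$. On what remains, the sets $b_\alpha=a_\alpha\setminus r$ are pairwise disjoint.

Adjoin $\{\mu_r<2\eps\}$ to the generators of $\LH$, and intersect each $X_\alpha$ with this set. Since it belongs to $\LN$, the family $\LH\cup\Sol(R)^c$ is still admissible. Now $\LH$ is a free $F_\sigma$ filter, and
\begin{equation}\label{eq:fail}
X_\alpha\cap\{\mu_{b_\alpha}<2\eps\}\subseteq\bigcup_{j<m}F_\alpha^j\qquad(\alpha\in S).
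\end{equation}
Write $\LH$ as an increasing union of compact sets $\LH_k$ such that $D\in\LH_0$, and $X\cap X'\in\LH_{k+k'}$ whenever $X\in\LH_k$ and $X'\in\LH_{k'}$. (Start with any increasing sequence of compact sets with union $\LH$, and let $\LH_k$ consist of the intersections of at most $k$ members of the $k$th one.)

For $Y\subseteq\omega^l$ and $k\in\omega$, let $\LJ_k(Y)$ be the family of $W\subseteq D$ with the following property: for some $X\in\LH_k$, the set $W\cap X$ is contained in a union of at most $2^k$ sets, each of which $R$-covers $Y$ with $k$ pieces. The empty union is allowed. Put $\LJ(Y)=\bigcup_k\LJ_k(Y)$. We record four facts.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The set $\{(W,Y):W\in\LJ_k(Y)\}$ increases with $k$ and is closed under taking subsets in both coordinates. It is compact, being the projection of a compact set of witnesses.
\item $\LJ_k(Y)\cap\LJ_{k'}(Y')\subseteq\LJ_{k+k'}(Y\cup Y')$. For this, take pairwise intersections of the witnessing sets.
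\item $\LJ(Y)$ contains $\LH^c$, and the union of two members of $\LJ_k(Y)$ lies in $\LJ_{2k+1}(Y)$. So if $D\notin\LJ(Y)$, then $\LJ(Y)^c$ is a free filter.
\item $D\notin\LJ((\omega\setminus C)^l)$ for every $C\in\LI(\LB)$. Otherwise a member of $\LH$ would be covered by finitely many members of $\Sol(R)$, contrary to admissibility.
\end{enumerate}

\begin{claim}\label{claim:club}
There is a club $\Gamma$ such that $D\notin\LJ((B_\gamma\setminus n)^l)$ for all $\gamma\in\Gamma$ and $n\in\omega$.
\end{claim}

\begin{proof}[Proof of claim]
If not, there are $n$ and $k$ such that $D\in\LJ_k((B_\gamma\setminus n)^l)$ for all $\gamma$ in a stationary set $S'$. Take $p$ and $C$ as in Definition \ref{def:B}(a) for $S'$ and $l$, and put $C'=C\cup n$. Each finite $y\subseteq(\omega\setminus C')^l$ is covered by $p$ of the sets $(B_\gamma\setminus n)^l$ with $\gamma\in S'$, so $D\in\LJ_{pk}(y)$ by (i) and (ii). By compactness, $D\in\LJ_{pk}((\omega\setminus C')^l)$. This contradicts (iv).
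\end{proof}

\begin{claim}\label{claim:trace}
For every finite $a\subseteq\LA$, there are $k_a\in\omega$ and $C_a\in\LI(\LB)$ such that $W_a=\{\mu_a>1-\eps\}$ belongs to $\LJ_{k_a}((\omega\setminus C_a)^l)$.
\end{claim}

\begin{proof}[Proof of claim]
For all but finitely many $\alpha\in S$, we have $b_\alpha\cap a=\emptyset$. For such $\alpha$, Lemma \ref{lem:extend}(b) gives an $M_\alpha$ such that $\mu_a+\mu_{b_\alpha}<1+\eps$ on $D/M_\alpha$. Then $\mu_{b_\alpha}<2\eps$ on $W_a\cap(D/M_\alpha)$. Putting $X_\alpha'=X_\alpha\cap(D/M_\alpha)\in\LH$, we obtain from (\ref{eq:fail}) that $W_a\cap X_\alpha'\subseteq\bigcup_{j<m}F_\alpha^j$.

Fix $k$ such that $X_\alpha'\in\LH_k$ for stationarily many $\alpha$, and apply Lemma \ref{lem:cover}(b) to the corresponding points $(X_\alpha',F_\alpha^0,\ldots,F_\alpha^{m-1})$ of $\LH_k\times\LP(D)^m$. We obtain $C_a\in\LI(\LB)$ and points $(\tilde X_i,\tilde F_i^0,\ldots,\tilde F_i^{m-1},A_i)$ of the closure, for $i<p$, with $(\omega\setminus C_a)^l\subseteq\bigcup_{i<p}A_i^l$. They satisfy the closed conditions
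\[
\tilde X_i\in\LH_k,\qquad W_a\cap\tilde X_i\subseteq\bigcup_{j<m}\tilde F_i^j,\qquad(\tilde F_i^j,A_i^l)\in R\quad(j<m).
\]
Consequently, $W_a\cap\bigcap_{i<p}\tilde X_i$ is contained in the union of the sets $\bigcap_{i<p}\tilde F_i^{\sigma(i)}$, as $\sigma$ ranges over the functions from $p$ to $m$. Each of these finitely many sets $R$-covers $(\omega\setminus C_a)^l$ with $p$ pieces. Any sufficiently large $k_a$ will therefore do.
\end{proof}

Apply sparseness to $\Gamma$ to obtain sets $U_n=B_{\gamma_n}\setminus f(n)$, and let
\[
\LK_n=\LJ_n(U_n^l)^c.
\]
This set is compact by (i), and it contains $D$. By (iii) and Claim \ref{claim:club}, it is contained in a free filter. Let $a\subseteq\LA$ be finite. If $n\geq k_a$ and $U_n\cap C_a=\emptyset$, then $W_a\in\LJ_n(U_n^l)$ by (i) and Claim \ref{claim:trace}; that is, $\{\mu_a\leq1-\eps\}\in\LK_n$. The remaining $n$ form a set of density zero. Lemma \ref{lem:average}, with $\delta=\eps$, now yields (a).
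\end{proof}

\begin{lemma}\label{lem:good}
Some good filter is deficient for $\LA$.
\end{lemma}

\begin{proof}
If Lemma \ref{lem:key}(a) holds, we are done by Lemma \ref{lem:Fsigma}. So assume that Lemma \ref{lem:key}(b) holds. As $\fc=\kappa$, we can list all relations as $(R^\eta)_{\eta<\kappa}$, with $R^\eta$ an $l_\eta$-relation. We define a set $\Lambda\subseteq\kappa$ and an increasing sequence $(\LG_\xi)_{\xi<\kappa}$ of admissible families, starting from $\LG_0=\emptyset$ and taking unions at limits. Stage $\xi$ has two steps.

Step 1: If $\LG_\xi\cup\bigcup_{\eta\in\Lambda\cap\xi}(R^\eta_\xi)^c$ is admissible, let $\LG_\xi'$ be this family. Otherwise, let $\LG_\xi'=\LG_\xi$ and call $\xi$ \emph{bad}.

Step 2: If $\LG_\xi'\cup\{F\}$ is admissible for some $F\in\Sol(R^\xi)$, let $\LG_{\xi+1}$ be such a family. Otherwise, let $\LG_{\xi+1}=\LG_\xi'$ and put $\xi$ into $\Lambda$.

Let $\LF$ be the filter generated by $\LN$ and all the $\LG_\xi$. It is proper, and so deficient for $\LA$. By Step 2, $\LF$ meets $\Sol(R^\eta)$ when $\eta\notin\Lambda$, while
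\begin{equation}\label{eq:refuted}
\Sol(R^\eta)^c\subseteq\LF\qquad(\eta\in\Lambda).
\end{equation}
By Step 1, $\LF\cap R^\eta_\xi=\emptyset$ whenever $\eta\in\Lambda$ and $\xi>\eta$ is not bad. To prove that $\LF$ is good, it thus suffices to show that the bad stages form a nonstationary set.

Suppose otherwise. Each $\LG_\xi$ is a union of compact sets indexed by pairs $\eta\leq\zeta<\xi$, namely the sets $(R^\eta_\zeta)^c$ added in Step 1 and the singletons added in Step 2. A failure of admissibility involves only finitely many sets. So for each bad $\xi$, there are a union $\LK$ of finitely many of these compact sets and a nonempty finite $e\subseteq\Lambda\cap\xi$ such that
\begin{equation}\label{eq:bad}
\LK\cup\bigcup_{\eta\in e}(R^\eta_\xi)^c\quad\text{is not admissible.}
\end{equation}
Both $\LK$ and $e$ are specified by finitely many ordinals below $\xi$. By Fodor's lemma and $\kappa$-completeness, a single choice of $\LK$ and $e$ satisfies (\ref{eq:bad}) for stationarily many $\xi$.

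We merge the relations $R^\eta$, for $\eta\in e$, into one; this is the reason for allowing $l>1$. Let $l=\sum_{\eta\in e}l_\eta$, and identify $\omega^l$ with $\prod_{\eta\in e}\omega^{l_\eta}$, with coordinate maps $\rho_\eta$. Define
\[
R=\{(F,Y):(F,\rho_\eta[Y])\in R^\eta\text{ for some }\eta\in e\}.
\]
For each $\eta$, the condition $(F,\rho_\eta[Y])\in R^\eta$ holds exactly when it holds for all finite subsets of $F$ and $Y$. It is therefore a closed condition, and $R$ is an $l$-relation. Clearly $R_\xi=\bigcup_{\eta\in e}R^\eta_\xi$.

Moreover, $\Sol(R)\subseteq\bigcup_{\eta\in e}\Sol(R^\eta)$. Indeed, suppose that $(\omega\setminus C)^l=\bigcup_{j<k}Y_j$, where $C\in\LI(\LB)$ and $(F,\rho_{\eta(j)}[Y_j])\in R^{\eta(j)}$ for each $j$. If $F$ belonged to no $\Sol(R^\eta)$, we could choose, for each $\eta\in e$, a point
\[
x_\eta\in(\omega\setminus C)^{l_\eta}\setminus\bigcup\{\rho_\eta[Y_j]:\eta(j)=\eta\}.
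\]
Then $(x_\eta)_{\eta\in e}$ would lie in none of the $Y_j$, which is absurd.

By (\ref{eq:refuted}), $\LK\cup\Sol(R)^c$ is contained in $\LF$, and so is admissible. Lemma \ref{lem:key}(b) implies that $\LK\cup R_\xi^c$ is admissible for club many $\xi$. This contradicts (\ref{eq:bad}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We identify operators with their matrices. The properties of being an infinite-rank projection and of being almost orthogonal are then absolute, as are the values $\mu_a(v)$ for $v\in D$. By Theorem \ref{thm:B}, fix a covering and sparse $\LB$ in the ground model.

We need one auxiliary filter. Identify $\{e_n:n\in\omega\}\subseteq D$ with $\omega\times\omega$. Let $\LF_0$ be the filter on $D$ generated by the sets $(\omega\times\omega)\setminus x$, where $x$ is a column $\{n\}\times\omega$ or the graph of a partial function. It is free and $F_\sigma$. If $X\subseteq\omega\times\omega$ is an infinite pseudo-intersection of $\LF_0$ in an extension, then $X$ meets infinitely many columns, so $\{f\in\omega^\omega:f\cap X\text{ is finite}\}$ is meager. This set contains every old function. Thus $\MM(\LF_0)$ makes the old reals meager.

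Build a finite support iteration $(\PP_\xi)_{\xi\leq\kappa^+}$ with iterands of three kinds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\MM(\LF)$, where $\LF$ is a good filter which is deficient for a given infinite almost orthogonal family;
\item $\MM(\LF_0)$, with $\LF_0$ computed in the current model;
\item a given $\sigma$-centered poset whose underlying set is an ordinal below $\kappa$.
\end{enumerate}
All of these are $\sigma$-centered and of size at most $\kappa$. Inductively, each $\PP_\xi$ with $\xi<\kappa^+$ is ccc, has a dense subset of size at most $\kappa$, and forces $\fc=\kappa$. Also, $\LB$ remains sparse, and it remains covering by Lemmas \ref{lem:Fsigma} and \ref{lem:preserve}. So Lemma \ref{lem:good} provides the filter in (i) at every stage.

Every set of at most $\kappa$ reals in the final model belongs to an intermediate model. So does every poset as in (iii), together with a witness that it is $\sigma$-centered. Since $2^\kappa=\kappa^+$, the usual bookkeeping arranges that each infinite almost orthogonal family of size at most $\kappa$, and each such poset, is treated cofinally often. We also use (ii) cofinally often.

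In the final model, $\fc\leq\kappa^+$ by counting names. The iterands in (ii) give $\nonM=\kappa^+$, and hence $\fa^\top=\fc=\kappa^+$ by Theorem \ref{thm:nonM}. Those in (iii) give $\MA_\lambda(\sigma\text{-centered})$ for all $\lambda<\kappa$, so $\kappa\leq\fp$. By Lemma \ref{lem:preserve}(c), $\LB$ is still covering, so it is a mad family by Lemma \ref{lem:cover}(a). Therefore $\fp=\fb=\fa=\kappa$.

Lastly, let $\LA$ be an infinite almost orthogonal family of size at most $\kappa$. At some stage we added a pseudo-intersection of a filter which is deficient for $\LA$, and with it a deficient sequence. As $|\LA|<\nonM$, Proposition \ref{prop:deficient} shows that $\LA$ is not maximal. Hence $\fa^*=\kappa^+$.
\end{proof}

Since $\CH$ implies $\fa=\fa^*=\aleph_1$, we conclude:

\begin{cor}
If $\ZFC$ is consistent, then so is $\aleph_1=\fa<\fa^*=\aleph_2$, and each of the statements $\fa^*=\fa$ and $\fa^*\leq\fa$ is independent of $\ZFC$.\qed
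\end{cor}

\section{Further remarks and open questions}\label{sec:fin}

Wofsey \cite{Wofsey} constructed particular mad families which lose their maximality under the diagonal embedding. In the model of Theorem \ref{thm:main}, this happens to \emph{every} mad family of size $\fa$. Moreover, the image of such a family cannot be made maximal by adding $\fa$ further projections.

It is instructive to see why the proof does not also destroy $\LB$ as a family of sets. When $\LA$ is the diagonal image of $\LB$, Lemma \ref{lem:average} applies directly: take sets $U_n$ witnessing sparseness, and let $\LK_n$ have the single member $\{e_m:m\in U_n\}$. The resulting filter concentrates on averages of basis vectors drawn from many different members of $\LB$, and such averages have no counterpart in $\omega$.

The recursion in Lemma \ref{lem:good} treats all relations in $\kappa$ steps, so it needs $\fc=\kappa$ in the intermediate models. This limits us to a gap of one cardinal, as in \cite{Brendle}.

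\begin{ques}
Is $\fa^+<\fa^*$ consistent? In particular, can one have $\fa=\aleph_1$ and $\fa^*=\aleph_3$?
\end{ques}

The two noncommutative invariants agree in our model, although they are large for different reasons.

\begin{ques}
Is $\fa^*\leq\fa^\top$ a theorem of $\ZFC$?
\end{ques}

\end{document}
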